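# A short proof of the Lima–Loureiro theorem on multiple orthogonal polynomials for Tricomi weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lima and Loureiro showed that the step-line multiple orthogonal polynomials for two contiguous Tricomi weights are terminating ${}_2F_2$ series. We give a one-page derivation. A three-term recurrence turns the $n$ orthogonality conditions into the statement that one auxiliary polynomial of degree at most $n$ vanishes at $n$ consecutive integers. This gives existence, uniqueness and the formula. The values of that polynomial at the two neighbouring integers give the nonzero orthogonality constants. We also prove the accompanying Rodrigues formula, Hahn property, differential equation, recurrence and Nikishin property.

## 1. The theorem and its earlier proofs

Let $a,b>-1$ and $c>\max\{0,a-b\}$. Put
$$A=a+1,\qquad B=b+1,\qquad C=b+c+1,\qquad c'=c+b-a,$$
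so that $C=A+c'=B+c$. Write $(z)_j=z(z+1)\cdots(z+j-1)$. The Tricomi weight on $(0,\infty)$ is
$$W_c(x)=W(x;a,b,c)=\frac{\Gamma(C)}{\Gamma(A)\Gamma(B)}\,e^{-x}x^a\,U(c,a-b+1;x),$$
where
$$U(c,a-b+1;x)=\frac1{\Gamma(c)}\int_0^\infty e^{-xs}s^{c-1}(1+s)^{-c'}\,ds. \tag{1}$$
Integrating first in $x$ (a gamma integral) and then in $s$ (a beta integral) gives its moments:
$$\int_0^\infty x^jW_c\,dx=\frac{\Gamma(C)\,(A)_j}{\Gamma(B)\Gamma(c)}\int_0^\infty\frac{s^{c-1}\,ds}{(1+s)^{C+j}}=\frac{(A)_j(B)_j}{(C)_j}. \tag{2}$$

The type II orthogonality conditions for an index $(p,q)$ of nonnegative integers are
$$\int_0^\infty x^kP\,W_c\,dx=0\quad(0\le k<p),\qquad \int_0^\infty x^kP\,W_{c+1}\,dx=0\quad(0\le k<q). \tag{3}$$
The index is *normal* if no nonzero polynomial of degree less than $p+q$ satisfies (3). The indices with $|p-q|\le1$ make up the two step lines.

**Theorem 1 (Lima–Loureiro).** *Let $|p-q|\le 1$ and $n=p+q$. The polynomials of degree at most $n$ that satisfy (3) are exactly the scalar multiples of the monic polynomial*
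$$P_{p,q}(x)=\frac{(-1)^n(A)_n(B)_n}{(C+q)_n}\;{}_2F_2\!\left(\begin{matrix}-n,\ C+q\\ A,\ B\end{matrix};x\right). \tag{4}$$
*In particular, $(p,q)$ is normal. Moreover,*
$$\int_0^\infty x^pP_{p,q}W_c\,dx=\frac{n!\,(A)_n(B)_n}{(C)_{n+q}}\ne0\qquad\text{if } p\le q, \tag{5}$$
$$\int_0^\infty x^qP_{p,q}W_{c+1}\,dx=\frac{(-1)^n\,n!\,(A)_n(B)_n\,(c+1)_q(c'+1)_q}{(C+q)_n\,(C+1)_{n+q}}\ne0\qquad\text{if } q\le p. \tag{6}$$

For $d\in\{0,1\}$ put $P_n^{[d]}=P_{n-q,q}$ with $q=\lfloor (n+d)/2\rfloor$. Theorem 1 says that $(P_n^{[d]})_{n\ge0}$ is the unique monic 2-orthogonal sequence for $(W_{c+d},W_{c+1-d})$. This is the central result of [1], Theorem 3.1 there, for both step lines and the full parameter range. Formulas (5) and (6) contain all four families of constants $N_{2k}^{[d]}$, $N_{2k+1}^{[d]}$ computed in [1].

### Earlier proofs

- Lima and Loureiro [1] substitute (4) into the integrals and obtain ${}_4F_3(1)$ sums. They evaluate these with a vanishing lemma and Minton's summation formula [2], in four cases for the nonzero constants. They also outline an inductive proof, which rests on a matrix Pearson equation and on normality obtained from the theory of Nikishin systems.
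- Lima [3] verifies the corresponding formula when the moments are general ratios of products of Pochhammer symbols.
- Wolfs [4] derives such formulas constructively, in a framework that includes the present weights, using Mellin transforms, contour integrals and residues. Mañas [5] extends that method to mixed-type orthogonality.

The papers [3, 4, 5] cover many more families than this note does.

### What is new

The contribution is the proof. In the verifications and the contour method, each integral $\int x^kP\,W$ becomes a sum or contour integral depending on $k$, which must then be analysed. Here the factor $x^k$ is removed before $P$ appears. All of Theorem 1 is then read off from the zeros and two values of the polynomial $(t-q)_n$.

The proof uses only (2), the relation $\Gamma(y+1)=y\Gamma(y)$ and Leibniz's rule. It needs no Minton-type summation, complex analysis, Pearson equation or separate normality argument. Formula (4) does not have to be known in advance.

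The ingredients have precedents. Recurrence (7) below is the moment form of the classical contiguous relation [6, Eq. 13.3.7], which [1] uses for other purposes. Orthogonality to $n$ members of a one-parameter family of weights is the setting of Iserles and Nørsett [7]. Step 2 is related to the "derivative type" structure studied by Wolfs [8]. I have not found the reduction below used to prove Theorem 1.

Section 2 is the entire proof. Sections 3 and 4 treat the companion theorems of [1] and are not needed for it. The results of [1] on zeros, confluence and threefold symmetric polynomials are not discussed.

## 2. Proof of Theorem 1

For $t\in\mathbb Z$ define a linear functional on polynomials by
$$L_t[x^j]=(A)_j(B)_j\,\frac{\Gamma(C)}{\Gamma(C+t+j)},$$
where $1/\Gamma$ is zero at the poles of $\Gamma$. By (2), $L_0$ is integration against $W_c$, and $CL_1$ is integration against $W_{c+1}$. As usual, $(xL)[P]$ means $L[xP]$.

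**Step 1. A three-term recurrence.** With $y=C+t+j$,
$$(A+j)(B+j)=(y-c'-t)(y-c-t)=y(y-1)-(c+c'+2t-1)\,y+(c+t)(c'+t).$$
Multiplying by $(A)_j(B)_j\Gamma(C)/\Gamma(y+1)$ gives
$$xL_t=L_{t-1}-(c+c'+2t-1)\,L_t+(c+t)(c'+t)\,L_{t+1}. \tag{7}$$

**Step 2. Removing the powers of $x$.** Let $V_{p,q}=\operatorname{span}\{L_t:1-p\le t\le q\}$, so that $V_{0,0}=\{0\}$. Let $\rho_k=(c+1)_k(c'+1)_k$, which is nonzero. By (7), $xV_{k,k}\subset V_{k+1,k+1}$. Induction on $k$, again using (7), therefore gives
$$x^kL_0\equiv L_{-k},\qquad x^kL_1\equiv\rho_kL_{k+1}\pmod{V_{k,k}}. \tag{8}$$
So adjoining $x^kL_0$, or $x^kL_1$, or both, to $V_{k,k}$ produces $V_{k+1,k}$, or $V_{k,k+1}$, or $V_{k+1,k+1}$. Hence, for $|p-q|\le1$, the functionals in (3) span $V_{p,q}$. That is, (3) is equivalent to
$$L_t[P]=0\quad\text{for the $n$ consecutive integers } t=1-p,\dots,q. \tag{9}$$

**Step 3. A polynomial with $n$ known zeros.** Let $P=\sum_{j=0}^n\tau_jx^j$. For integers $t\ge-n$,
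$$L_t[P]=\frac{R(t)}{(C)_{n+t}},\qquad\text{where}\quad R(t)=\sum_{j=0}^n\tau_j(A)_j(B)_j\,(C+t+j)_{n-j}. \tag{10}$$
Since $R$ is a polynomial of degree at most $n$, (9) holds if and only if $R(t)=\kappa\,(t-q)_n$ for some constant $\kappa$.

Leibniz's rule for the $n$th derivative of $z^{-(C+q)}\cdot z^{C+t+n-1}$ at $z=1$ gives Vandermonde's identity
$$(t-q)_n=\sum_{j=0}^n(-1)^j\binom nj(C+q)_j\,(C+t+j)_{n-j}.$$
The polynomials $(C+t+j)_{n-j}$ have distinct degrees in $t$, so we may compare coefficients with (10). Thus (3) holds if and only if
$$\tau_j=\kappa\,(-1)^j\binom nj\frac{(C+q)_j}{(A)_j(B)_j}\qquad(0\le j\le n)$$
for some $\kappa$. The monic solution has $\kappa=(-1)^n(A)_n(B)_n/(C+q)_n$, and this is (4).

**Step 4. The constants.** Take $P=P_{p,q}$. If $p\le q$, then $V_{p,p}\subset V_{p,q}$ annihilates $P$, so (8) and (10) give
$$\int_0^\infty x^pP\,W_c\,dx=L_{-p}[P]=\frac{\kappa\,(-n)_n}{(C)_q}.$$
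If $q\le p$, then $V_{q,q}$ annihilates $P$, and likewise
$$\int_0^\infty x^qP\,W_{c+1}\,dx=C\rho_q\,L_{q+1}[P]=\frac{\rho_q\,\kappa\,n!}{(C+1)_{n+q}}.$$
These are (5) and (6). ∎

**Remark.** The hypothesis $c>a-b$ was used only to ensure $\rho_k\neq0$. So Theorem 1 holds whenever $a,b>-1$, $c>0$ and $c'$ is not a negative integer. The last restriction is necessary. If $c'=-k$ with $k\ge1$, then $\rho_0,\dots,\rho_{k-1}\ne0$ and $\rho_k=0$. By (8), $x^kL_1$ then lies in the span of the preceding $2k$ functionals, so $(k,k+1)$ is not normal.

## 3. The companion formulas

### Type I functions

Let $|p-q|\le1$ and $n=p+q\ge1$. The type I function $Q_{p,q}$ is the linear combination of $x^kW_c$ $(k<p)$ and $x^kW_{c+1}$ $(k<q)$ that satisfies
$$\int_0^\infty x^jQ_{p,q}\,dx=\delta_{j,n-1}\qquad(0\le j\le n-1).$$
It exists and is unique, because normality says that the matrix of this linear system is nonsingular. Define $Q_n^{[d]}$ from $Q_{p,q}$ as $P_n^{[d]}$ was defined from $P_{p,q}$, and write $D=d/dx$.

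**Corollary 2 (Rodrigues formula, [1, Theorem 2.9]).** *With $r=n-1$,*
$$Q_{p,q}(x)=\frac{(-1)^r}{r!}\,D^r\,W(x;a+r,b+r,c+q). \tag{11}$$

*Proof.* We compare moments, following the Mellin-transform argument of [4]. Let $m_j=(C)_qL_q[x^j]$ be the moments of $W_{c+q}$. By Step 2, integration against $Q_{p,q}$ is a combination of $L_q,L_{q-1},\dots,L_{q-r}$. Also
$$L_{q-i}[x^j]=(C+q+j-i)_i\,L_q[x^j].$$
Hence $\int_0^\infty x^jQ_{p,q}\,dx=f(j)\,m_j$ for all $j\ge0$, where $f$ is a polynomial of degree at most $r$. The type I conditions force $f(j)=\binom jr/m_r$.

The right side of (11) equals $G=(-1)^rD^r(x^rW_{c+q})/(r!\,m_r)$. Put $g(x)=x^ae^{-x}$. By (1) with $y=1+s$,
$$W_{c+q}(x)=\int_1^\infty g(xy)\,d\nu(y)$$
for a positive measure $\nu$, and $\int y^{-1}d\nu<\infty$ because $W_{c+q}$ is integrable. The operator $D^rx^r$ commutes with dilations. Differentiating under the integral, as the exponential decay permits, gives
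$$D^r(x^rW_{c+q})(x)=\int_1^\infty g_r(xy)\,d\nu(y),$$
where $g_r=D^r(x^rg)$ is $g$ times a polynomial. Integration by parts gives
$$\int_0^\infty x^jg_r\,dx=(-1)^rr!\binom jr\int_0^\infty x^jg\,dx.$$
The boundary terms vanish, since they are $O(x^{j+a+1})$ at $0$ and decay exponentially at infinity. By Fubini's theorem, $G$ has the moments $\binom jr m_j/m_r$, the same as $Q_{p,q}$.

Since $y\ge1$, these integral representations also show that $e^{x/2}G$ and $e^{x/2}Q_{p,q}$ are integrable. So the Fourier transform of $Q_{p,q}-G$ is analytic in a strip, and all its derivatives vanish at $0$. Hence $Q_{p,q}=G$. ∎

### Hahn property ([1, Theorem 2.8])

Differentiate (4) and (11), and use $d+\lfloor(n+1-d)/2\rfloor=\lfloor(n+1+d)/2\rfloor$. This gives
$$DP_{n+1}^{[d]}(x;a,b,c)=(n+1)\,P_n^{[1-d]}(x;a+1,b+1,c+d),$$
$$DQ_n^{[1-d]}(x;a+1,b+1,c+d)=-n\,Q_{n+1}^{[d]}(x;a,b,c).$$

### Differential equation and recurrence ([1, Theorems 3.3 and 3.4])

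These follow from Theorem 1 essentially as in [1]. Put $E=C+q$. The coefficients of $P=P_{p,q}$ satisfy $(j+1)(A+j)(B+j)\tau_{j+1}=(j-n)(j+E)\tau_j$. Equivalently,
$$x^2P'''+(a+b+3-x)\,xP''+\big((n-E-1)x+AB\big)P'+nE\,P=0.$$

For the recurrence, fix $d$ and write $P_n=P_n^{[d]}=\sum_j\tau_{n,j}x^j$. Let $w_{2k}=x^kW_{c+d}$ and $w_{2k+1}=x^kW_{c+1-d}$, so that $xw_k=w_{k+2}$. Then $\int P_nw_k=0$ for $k<n$, while $N_n=\int P_nw_n\ne0$ is given by (5) or (6).

Expand $xP_n=\sum_k h_kP_k$. The least $k$ with $h_k\neq0$ satisfies $h_kN_k=\int P_nw_{k+2}$, so $k\ge n-2$. Thus
$$xP_n=P_{n+1}+\beta_nP_n+\alpha_nP_{n-1}+\gamma_{n-1}P_{n-2},$$
where terms with a negative index are zero. Comparing the coefficients of $x^n$ and $x^{n-1}$, and integrating against $w_{n-2}$ when $n\ge2$, gives
$$\beta_n=\tau_{n,n-1}-\tau_{n+1,n},\qquad \alpha_n=\tau_{n,n-2}-\tau_{n+1,n-1}-\beta_n\tau_{n,n-1},\qquad \gamma_{n-1}=\frac{N_n}{N_{n-2}}>0.$$

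## 4. The Nikishin property

The same three-term recurrence gives [1, Theorem 2.1]. In [1] this is deduced from a quoted continued fraction and Stieltjes' theory, and alternatively from an integral representation of Ismail and Kelker [9]. We use instead the truncation method familiar from birth-and-death processes (compare [10]).

**Theorem 3.** *The pair $(W_c,W_{c+1})$ is a Nikishin system. More precisely, there is a probability measure $\sigma$ on $(0,\infty)$, with infinite support and finite moments, such that*
$$\frac{W_{c+1}(x)}{W_c(x)}=C\int\frac{d\sigma(y)}{x+y}\qquad(x>0).$$

*Proof.* For $x>0$ and integers $t\ge0$ put
$$\varphi_t(s)=s^{c+t-1}(1+s)^{-c'-t},\qquad u_t=\int_0^\infty e^{-xs}\varphi_t(s)\,ds.$$
By (1), $W_{c+1}/W_c=Cu_1/(cu_0)$. Since $\varphi_t=\varphi_0\,(s/(1+s))^t$, the numbers $u_t$ decrease to $0$.

For $t\ge1$ let $\mu_t=c+t-1>0$ and $\lambda_t=c'+t>0$. Then $\varphi_t(0)=0$ and
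$$\varphi_t'=\frac{\mu_t\varphi_t}{s}-\frac{\lambda_t\varphi_t}{1+s}=\mu_t(\varphi_{t-1}-\varphi_t)+\lambda_t(\varphi_{t+1}-\varphi_t).$$
Integration by parts gives the pointwise form of (7):
$$xu_t=\mu_t(u_{t-1}-u_t)+\lambda_t(u_{t+1}-u_t). \tag{12}$$

Equation (12) has a maximum principle. A real sequence $v_0,\dots,v_{N+1}$ that satisfies it for $1\le t\le N$ has no positive maximum or negative minimum at such a $t$, because the signs of the two sides would disagree. Hence $|v_t|\le\max(|v_0|,|v_{N+1}|)$.

Let $M$ be the $N\times N$ tridiagonal matrix with $M_{tt}=\lambda_t+\mu_t$, $M_{t,t-1}=-\mu_t$ and $M_{t,t+1}=-\lambda_t$. It is conjugate to a real symmetric matrix by a diagonal matrix. By the maximum principle with $v_0=v_{N+1}=0$, it has no negative eigenvalue. The spectral theorem therefore gives a probability measure $\sigma_N$ on $[0,\infty)$ with
$$\big((x+M)^{-1}\big)_{11}=\int\frac{d\sigma_N(y)}{x+y},\qquad \int y^k\,d\sigma_N(y)=(M^k)_{11}.$$

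The vector $v=(x+M)^{-1}e_1$, extended by $v_0=1/c$ and $v_{N+1}=0$, satisfies (12) for $1\le t\le N$. Applying the maximum principle to $u_t/(cu_0)-v_t$ gives
$$\left|\frac{u_1}{cu_0}-\int\frac{d\sigma_N(y)}{x+y}\right|\le\frac{u_{N+1}}{cu_0}\longrightarrow0\qquad(N\to\infty).$$

The $k$th moment of $\sigma_N$ is independent of $N$ for $N>k$. So the $\sigma_N$ are tight, and a subsequence converges weakly to a probability measure $\sigma$ with finite moments. This $\sigma$ gives the stated representation.

There is no atom at $0$, because $u_1/u_0<1$ for all $x>0$. Finally, if $\sigma$ had finite support, then $W_{c+1}/W_c$ would be rational. The functions $x^kW_c$, $x^kW_{c+1}$ would then be linearly dependent, contradicting the normality in Theorem 1. ∎
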